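\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\renewcommand{\r}{\rho}
\renewcommand{\t}{\theta}
\renewcommand{\u}{{\bf u}}
\renewcommand{\H}{{\bf H}}
\renewcommand{\O}{\Omega}
\newcommand{\vv}{{\bf v}}
\newcommand{\w}{{\bf w}}
\newcommand{\h}{{\bf h}}
\newcommand{\F}{{\bf F}}
\newcommand{\n}{{\bf n}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\na}{\nabla}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}

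\title[Compressible magnetohydrodynamics by a single limit]
{Global solutions to the full compressible magnetohydrodynamic equations by a single Galerkin limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global variational solutions with large data are constructed for the three-dimensional compressible, heat conducting magnetohydrodynamic equations, under the constitutive hypotheses of Hu and Wang. The usual three nested approximations are replaced by one Galerkin scheme whose basis moves with the density. Compactness of the density follows from one identity for a variance. The statement of Hu and Wang is amended in two places. The induction equation is tested with solenoidal fields, and we show that the statement is false otherwise. On the vacuum set, the stress and the heat flux are identified only as averages.
\end{abstract}

\maketitle

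\section{Introduction}

Magnetohydrodynamics (MHD) describes a conducting fluid together with the magnetic field that it carries and that acts back on it. For a viscous, compressible, heat conducting fluid in a bounded domain $\O\subset\R^3$, the density $\r$, velocity $\u$, temperature $\t$ and magnetic field $\H$ satisfy
\begin{subequations}\label{mhd}
\begin{align}
&\r_t+\Dv(\r\u)=0,\label{mass}\\
&(\r\u)_t+\Dv(\r\u\otimes\u)+\na p=(\na\times\H)\times\H+\Dv\Psi,\label{mom}\\
&(\r Q(\t))_t+\Dv(\r Q(\t)\u)-\Delta K(\t)=\Psi:\na\u+\nu|\na\times\H|^2-\t p_\t(\r)\Dv\u,\label{heat}\\
&\H_t-\na\times(\u\times\H)=-\na\times(\nu\na\times\H),\qquad \Dv\H=0.\label{ind}
\end{align}
\end{subequations}
The pressure is $p=p_e(\r)+\t p_\t(\r)$, the viscous stress is $\Psi=S(\t,\na\u)$, and
$$S(\t,G)=\mu(\t)(G+G^T)+\lambda(\t)(\tr G)\,{\bf I},\qquad Q(\t)=\int_0^\t c_\upsilon,\qquad K(\t)=\int_0^\t\kappa .$$
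With $P_e(\r)=\int_1^\r p_e(\xi)\xi^{-2}d\xi$, the total energy is
$$E=\int_\O\Big(\tfrac12\r|\u|^2+\tfrac12|\H|^2+\r P_e(\r)+\r Q(\t)\Big)dx .$$
The initial and boundary conditions are
\begin{equation}\label{ibc}
(\r,\r\u,\t,\H)|_{t=0}=(\r_0,m_0,\t_0,\H_0),\qquad \u=\H=0,\quad\na\t\cdot\n=0\quad\text{on }\partial\O .
\end{equation}

Weak solutions with large data go back to Lions \cite{L} for barotropic flow. Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} reached adiabatic exponents $\gamma>\frac32$, and Feireisl \cite{F1,F2} included heat conduction. Ducomet and Feireisl \cite{DF} treated MHD with radiation, and Hu and Wang \cite{HW} treated \eqref{mhd}--\eqref{ibc}. The construction used in \cite{FNP,F1,F2,HW} has three successive limits: Galerkin, artificial viscosity, and artificial pressure. The last two each need a compactness argument for the density. Karper \cite{Ka} designed a numerical scheme that respects the effective viscous flux and converges in one limit if $\gamma>3$; see \cite{FKN} for heat conducting flow, and \cite{FLSY} for a scheme that converges if its solutions stay bounded. Chaudhuri, Mucha and Zatorska \cite{CMZ} avoid artificial viscosity for barotropic flow with $\gamma\ge\frac95$, using five parameters. Recent work on smaller barotropic exponents, such as \cite{LZ}, retains the artificial pressure.

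We give a shorter proof, with one limit, for all $\gamma>\frac32$. It rests on two observations.

First, the ordinary Galerkin method does not give compactness of the density because Lions' test functions $\chi\na\Delta^{-1}b(\r)$ are not in the Galerkin space. We put them there. The basis then moves with the density, but the scheme still has an energy identity and is solved by Schauder's theorem. The continuity equation, the pressure and the transport coefficients are left unchanged.

Second, for $b(\r)=\sqrt{\r/(k+\r)}$ the variance of $b$ along the approximating sequence obeys an exact identity, and the effective viscous flux shows that this variance is $o(1/k)$. Strong convergence of the density follows at once. We need no oscillation defect measure, no prior renormalization of the limit density, and no $\r\log\r$ argument. Two integrations by parts and the Calder\'on--Zygmund inequality replace the Div-Curl lemma and the commutator estimates for Riesz transforms.

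Several ingredients are borrowed. The effective viscous flux, its test functions, and the comparison of $\r$ with weak limits of its fractional powers are from \cite{L}; see also \cite{Ho}. Bounded functions of the density, and their covariance with the pressure, are used in \cite{FNP,F1}, and in the language of Young measures in \cite{LZ}. The renormalized thermal inequality, the Neumann test function in Section 3 and the compactness argument for the temperature are Feireisl's \cite{F1,F2}. The logarithmic estimate in Section 4 is of the type used in \cite{BKM}. We have not found the moving basis or the variance identity in the literature.

Our theorem differs from Theorem 2.1 of \cite{HW} in two respects.

\emph{The magnetic boundary condition.} Read literally, that theorem is false. Its conclusion forces $\H_0\cdot\n=0$, which is not assumed. Even for such data, the condition $\H|_{\partial\O}=0$ overdetermines \eqref{ind}. This was observed by Lassner (see \cite{BF}), and Proposition \ref{false} gives a counterexample in the solution class of \cite{HW}. We keep the boundary condition and test \eqref{ind} with solenoidal fields.

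\emph{The vacuum.} Here we prove less than is asserted in \cite{HW}. We identify the stress and the heat potential with $S(\t,\na\u)$ and $K(\t)$ on $\{\r>0\}$. On $\{\r=0\}$ we obtain only averages of these expressions. The argument in \cite[Section 5.4]{HW} also controls the temperature only on $\{\r>0\}$; convergence on the whole cylinder is then inferred without justification, and we do not know how to supply it. The same obstacle is handled in \cite{F1} by redefining $\t$ on the vacuum, and in \cite{YZ} by prescribing only $\r\Psi$. The restriction disappears if the vacuum is a null set. For constant viscosities it affects only two gradient bounds (Remark \ref{rvac}).

Section 2 states the result and the standard facts we use. Section 3 contains the a priori estimates, Section 4 the scheme, and Section 5 the passage to the limit. Section 6, which is independent of the proof, contains the counterexample.

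\section{Variational Formulation and Main Result}

Write $\O_T=\O\times(0,T)$, $\iint=\int_{\O_T}dxdt$ and $\dot f=f_t+\u\cdot\na f$. We abbreviate $L^p(0,T;X)$ to $L^pX$ and $C([0,T];X_{weak})$ to $C_wX$. Let
$$V=\{\h\in W^{1,2}_0(\O):\Dv\h=0\},$$
and let $\overline V$ be its closure in $L^2(\O)$.

Let $\O$ be of class $C^{2+\tau}$, and let $\gamma>\frac32$, $\alpha>2$, $\nu>0$. The functions $p_e,p_\t,\kappa,\mu,\lambda$ are $C^1$ on $[0,\infty)$, $\mu$ and $\lambda$ are globally Lipschitz, and $c_\upsilon=Q'$ is continuous. With positive constants, we assume
\begin{equation}\label{hyp}
\begin{cases}
p_e(0)=p_\t(0)=0,\qquad p_e'(\r)\ge a_1\r^{\gamma-1},\qquad p_\t'(\r)\ge0,\\
p_e(\r)\le a_2\r^\gamma,\qquad p_\t(\r)\le a_3(1+\r^{\gamma/3}),\\
\underline\kappa(1+\t^\alpha)\le\kappa(\t)\le\overline\kappa(1+\t^\alpha),\\
\underline\mu\le\mu\le\overline\mu,\qquad 0\le\lambda\le\overline\lambda,\qquad \underline{c_\upsilon}\le c_\upsilon\le\overline{c_\upsilon}.
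\end{cases}
\end{equation}
The data satisfy
\begin{equation}\label{data}
0\le\r_0\in L^\gamma,\quad \int_\O\r_0>0,\quad \frac{|m_0|^2}{\r_0}\in L^1,\quad 0\le\t_0\in L^\infty,\quad \H_0\in\overline V,
\end{equation}
with $m_0=0$ where $\r_0=0$. Their energy is denoted by $E_0$. These are the hypotheses of \cite{HW}, except that $\t_0$ need not be bounded away from zero and that two conditions are made explicit. Positive mass is assumed in \cite[Section 5.2]{HW}, and $\H_0\in\overline V$ is necessary by Proposition \ref{false}.

\begin{Definition}\label{def}
A \emph{variational solution} of \eqref{mhd}--\eqref{ibc} consists of $\r\ge0$, $\t\ge0$, $\u\in L^2W_0^{1,2}$, $\H\in L^2V$, together with a stress $\Psi\in L^2(\O_T)$, a heat potential $\K\in L^1(\O_T)$ and a viscous dissipation $\Phi\in L^1(\O_T)$, such that the following hold.
\begin{itemize}
\item We have $\iint\r\dot\varphi=0$ for all smooth $\varphi$ on $\overline{\O_T}$ vanishing at $t=0,T$. Equation \eqref{mom} holds in $\mathcal D'(\O_T)$, and for all $\h\in V$,
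$$\frac d{dt}\int_\O\H\cdot\h=\int_\O(\u\times\H-\nu\na\times\H)\cdot\na\times\h\quad\text{in }\mathcal D'(0,T).$$
\item For all $0\le\varphi\in C^2(\overline{\O_T})$ with $\varphi(T)=0$ and $\na\varphi\cdot\n=0$ on $\partial\O$,
\begin{equation}\label{thin}
\begin{split}
&\iint\big(\r Q(\t)\dot\varphi+\K\Delta\varphi\big)+\int_\O\r_0Q(\t_0)\varphi(0)\\
&\qquad\le\iint\big(\t p_\t(\r)\Dv\u-\Phi-\nu|\na\times\H|^2\big)\varphi .
\end{split}
\end{equation}
\item $E(t)\le E_0$ for a.e.\ $t$.
\item $(\r,\r\u,\H)$ is weakly continuous in time, with initial value $(\r_0,m_0,\H_0)$.
\item Almost everywhere on $\{\r>0\}$,
\begin{equation}\label{const}
\Psi=S(\t,\na\u),\qquad\K=K(\t),\qquad\Phi=S(\t,\na\u):\na\u .
\end{equation}
At a.e.\ point of $\{\r=0\}$ there is a probability measure in $(\vt,G)\in[0,\infty)\times\R^{3\times3}$ for which $(1+\t)^{\alpha/2}$, $\na\u$, $\Psi$, $\K$, $\Phi$ are the means of $(1+\vt)^{\alpha/2}$, $G$, $S(\vt,G)$, $K(\vt)$, $S(\vt,G):G$.
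\end{itemize}
\end{Definition}

\begin{Theorem}\label{main}
Assume \eqref{hyp} and \eqref{data}. For every $T>0$ there is a variational solution such that
\begin{equation}\label{reg}
\begin{cases}
\r\in L^\infty L^\gamma\cap C([0,T];L^1),\quad \r\u\in C_wL^{\frac{2\gamma}{\gamma+1}},\quad \H\in C_wL^2,\\
\t\in L^{\alpha+1}(\O_T),\quad \ln(1+\t),\ \t^{\alpha/2}\in L^2W^{1,2},\\
\r Q(\t)\in L^\infty L^1,\quad \t p_\t(\r)\in L^2(\O_T),\quad \r Q(\t)\u\in L^1(\O_T).
\end{cases}
\end{equation}
Moreover, if $B\in C^1[0,\infty)$ and $|zB'(z)|\le Cz^{\gamma/2}$ for large $z$, then
\begin{equation}\label{ren}
\iint\big(B(\r)\dot\varphi+(B(\r)-\r B'(\r))\Dv\u\,\varphi\big)=0
\end{equation}
for all smooth $\varphi$ on $\overline{\O_T}$ vanishing at $t=0,T$.
\end{Theorem}

\begin{Remark}\label{rvac}
The definition in \cite{HW} asks for \eqref{const} on all of $\O_T$, but asks for \eqref{thin} only with $\varphi\in\mathcal D(\O_T)$. Our solution has \eqref{const} a.e.\ if $\{\r=0\}$ is a null set.

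Suppose instead that $\mu$ and $\lambda$ are constant. Then $\Psi=S(\na\u)$ a.e., and $\Phi\ge\Psi:\na\u$ by Jensen's inequality. Replace $\Phi$ by $\Psi:\na\u$, and $\t$ by $\tilde\t=K^{-1}(\K)\in L^{\alpha+1}(\O_T)$. This changes $\t$ only on the vacuum, and gives a solution with \eqref{const} a.e.\ in $\O_T$. All of \eqref{reg} persists, except that the two gradient bounds are known for $\t$ rather than for $\tilde\t$.
\end{Remark}

\begin{Remark}
The proof uses only that $V$ is a closed space of solenoidal $W^{1,2}$ fields on which $\|\h\|_2+\|\na\times\h\|_2$ is an equivalent norm. By Gaffney's inequality it also applies to $V=\{\h\in W^{1,2}:\Dv\h=0,\ \h\times\n|_{\partial\O}=0\}$. Every test field is the sum of an element of this space and some $\na q$ with $q\in W_0^{1,2}\cap W^{2,2}$. Hence, for this boundary condition, every $\H_0\in L^2$ with $\Dv\H_0=0$ is admissible and \eqref{ind} holds in $\mathcal D'(\O_T)$.
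\end{Remark}

Besides Schauder's fixed point theorem, we use the following standard facts. None of them involves the momentum equation.

\smallskip\noindent
{\bf (T1) Elliptic estimates} \cite{GT,Gr}. Let $1<q<\infty$. Put $\A f=\na\Delta^{-1}f$, where $\Delta^{-1}$ is the Newtonian potential and $f$ is extended by zero. Then $\Dv\A f=f$, and $\na\A f$ is symmetric. The maps $\A:L^q(\O)\to W^{1,q}(\O)$ and $\A\Dv:L^q\to L^q$ are bounded. Compactly supported fields satisfy $\|\na\vv\|_q\le C(\|\Dv\vv\|_q+\|\na\times\vv\|_q)$. If $f$ is Lipschitz and $|f|\le1$, then $\A f\in W^{2,q}_{loc}(\O)$, and on each compact subset of $\O$
$$|\na\A f|\le C\log(3+\Lip f),$$
as one sees by splitting the singular integral at a radius comparable to $(3+\Lip f)^{-1}$. Finally, the mean-zero solution of the Neumann problem $\Delta\eta=f$ satisfies $\|\eta\|_{W^{2,q}}\le C\|f\|_q$.

\smallskip\noindent
{\bf (T2) Linear parabolic equations} \cite{LSU}. Let $\r>0$ be Lipschitz on $\overline{\O_T}$. Let $\u,a,\beta,f,e_0$ be bounded, with $\inf a>0$. The Neumann problem $\r\dot e-\Dv(a\na e)+\beta e=f$, $e(0)=e_0$, has a unique weak solution in
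$$\mathcal W=\{e\in L^2W^{1,2}:\ e_t\in L^2(W^{1,2})'\}.$$
Its norm is controlled by the bounds on the coefficients and data, and the comparison principle holds. The space $\mathcal W$ embeds compactly in $L^2(\O_T)$.

\smallskip\noindent
{\bf (T3) Products} \cite{Si}, \cite[Lemma 5.1]{L}. Let $1<q<3$ and $r>3q/(4q-3)$; for $q=2$ this means $r>\frac65$. Let $g_n\rightharpoonup g$ in $L^2W^{1,q}$ and $f_n\rightharpoonup f$ in $L^2L^r$. Suppose that $f_n$ converges in $C_wL^r$, or that $\partial_tf_n$ is bounded in $L^1W^{-4,2}$. Then $f_ng_n\to fg$ in $\mathcal D'(\O_T)$. Indeed, $L^r$ embeds compactly in $W^{-1,q'}$, so $f_n\to f$ strongly in $L^2W^{-1,q'}$.

\smallskip\noindent
{\bf (T4) Transport} \cite{DL}. Let $f\in C_wL^2(\R^3)$ be bounded and compactly supported. Let $\u\in L^2W^{1,2}(\R^3)$, $g\in L^1$ and $f_t+\Dv(f\u)=g$. Then $f\in C([0,T];L^2)$ and
$$\int f^2(t)=\int f^2(0)+\int_0^t\!\!\int(2fg-f^2\Dv\u).$$

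\smallskip\noindent
{\bf (T5) Young measures} \cite[Chapter 6]{Pe}. A bounded sequence $z_n$ in $L^1(\O_T;\R^N)$ has a subsequence and a measurable family of probability measures, with mean denoted by $\av{\cdot}$, with the following properties. If $F$ is a Carath\'eodory function and $F(x,t,z_n)$ is equi-integrable on a set, then it converges to $\av F$ weakly in $L^1$ of that set. If $F\ge0$, then $\iint\av F\le\liminf\iint F(x,t,z_n)$. A component of $z_n$ converges in measure on the set where its law is a Dirac mass.

\section{A Priori Estimates}

Put $D=S(\t,\na\u):\na\u+\nu|\na\times\H|^2$. We call $(\r,\u,\t,\H)$ a \emph{regular flow} if $\r>0$ is Lipschitz on $\overline{\O_T}$, $\u\in L^\infty W^{1,\infty}$ vanishes near $\partial\O$, $\H\in L^\infty V$, $\t\ge0$ is bounded, $e=Q(\t)\in\mathcal W$, and
\begin{equation}\label{flow}
\r_t+\Dv(\r\u)=0,\qquad \r\dot e-\Dv(\kappa(\t)\na\t)=D_*-\t p_\t(\r)\Dv\u .
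\end{equation}
Here $D_*$ is a bounded function with $0\le D_*\le D$, and the second equation holds weakly with the Neumann condition.

The functions of the density that we use are
$$b_k(z)=\sqrt{\frac z{k+z}},\qquad k=1,2,\dots$$
They satisfy $0\le b_k<1$, $b_k^2\le z/k$ and $2zb_k'=b_k-b_k^3$. For a regular flow, $b=b_k(\r)$ therefore solves
\begin{equation}\label{beq}
b_t+\Dv(b\u)=\tfrac12(b+b^3)\Dv\u,\qquad (b^2)_t+\Dv(b^2\u)=b^4\Dv\u .
\end{equation}
These equations hold on $\R^3$ after extension by zero.

For $h\in C^1[0,\infty)$ put $Q_h(\t)=\int_0^\t c_\upsilon h$ and $K_h(\t)=\int_0^\t\kappa h$. Let $\varphi\in L^\infty W^{2,4}$, with $\varphi_t\in L^2W^{1,2}$ and $\na\varphi\cdot\n=0$. Testing the thermal equation with $h(\t)\varphi$ gives
\begin{equation}\label{hren}
\begin{split}
&\iint\big(\r Q_h(\t)\dot\varphi+K_h(\t)\Delta\varphi\big)-\Big[\int_\O\r Q_h(\t)\varphi\Big]_0^T\\
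&\qquad=\iint\big(h'(\t)\kappa(\t)|\na\t|^2-h(\t)D_*+h(\t)\t p_\t(\r)\Dv\u\big)\varphi .
\end{split}
\end{equation}

\begin{Proposition}\label{apriori}
Suppose that a regular flow satisfies, for some $N>0$,
\begin{equation}\label{N}
\int_\O\r\ge\frac1N,\qquad \sup_tE(t)\le N,\qquad \iint D\le N+\iint\t p_\t(\r)\Dv\u .
\end{equation}
Then the following norms are bounded in terms of $N$, $T$, $\O$ and the constitutive functions:
\begin{equation}\label{bounds}
\begin{cases}
\r\text{ in }L^\infty L^\gamma,\qquad\sqrt\r\,\u,\ \H\text{ in }L^\infty L^2,\qquad\r\t\text{ in }L^\infty L^1,\\
\u,\ \H,\ \t,\ (1+\t)^{\alpha/2}\text{ in }L^2W^{1,2},\\
\t p_\t(\r)\text{ in }L^2(\O_T),\qquad K(\t)\text{ in }L^1(\O_T).
\end{cases}
\end{equation}
\end{Proposition}

\begin{proof}
The first line follows from the energy bound, since $\r P_e(\r)\ge c\r^\gamma-C$. In particular $p_\t(\r)$ is bounded in $L^\infty L^3$.

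\emph{Gradients.} For $g\ge0$ and $s\ge1$,
\begin{equation}\label{poin}
\|g^s\|_{W^{1,2}}\le C\|\na g^s\|_2+C\Big(\int_\O\r g\Big)^s .
\end{equation}
To see this, let $m$ be the mean of $g^s$ and integrate $m^{1/s}\le g+|g^s-m|^{1/s}$ against $\r$. Then use H\"older's inequality, the bound on $\|\r\|_{6/5}$, and $\|g^s-m\|_6\le C\|\na g^s\|_2$.

Take $\varphi=1$ and $h=(1+\t)^{-\omega}$, $\omega\in\{\frac12,1\}$, in \eqref{hren}. Since $D_*\ge0$ and $Q_h\le Q$, we obtain with \eqref{poin}
\begin{equation}\label{omega}
\big\|(1+\t)^{\frac{\alpha+1-\omega}2}\big\|^2_{L^2W^{1,2}}\le C+C\iint(1+\t)^{1-\omega}p_\t(\r)|\Dv\u| .
\end{equation}
Let $U=\|\na\u\|_{L^2(\O_T)}$. For $\omega=1$ the right side is at most $C(1+U)$. As $\alpha\ge2$,
$$\|\t p_\t(\r)\|_{L^2(\O_T)}\le C\|\t\|_{L^2W^{1,2}}\le C(1+U)^{1/2}.$$
Korn's inequality and \eqref{N} give $U^2+\iint|\na\times\H|^2\le C(1+U)^{3/2}$. This proves all of \eqref{bounds} except the bound on $K(\t)$. Now \eqref{omega} with $\omega=\frac12$ bounds $(1+\t)^{\alpha+1/2}$ in $L^1L^3$.

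\emph{The heat potential.} Let $b=b_1(\r)$, and let $b_\O(t)$ be its mean over $\O$. Since $b^2\le\r$,
$$\iint K(\t)b\le C\big\|(1+\t)^{\alpha+1/2}\big\|_{L^1L^2}\big\|\r(1+\t)\big\|_{L^\infty L^1}^{1/2}\le C .$$
Also $b_\O\ge c>0$, because $1/N\le\int b^2(1+\r)\le C(\int b)^{1-1/\gamma}$.

Let $\eta(t)$ be the mean-zero solution of the Neumann problem $\Delta\eta=b_\O-b$. By (T1), $\eta$ and $\na\eta$ are bounded. By \eqref{beq}, for all mean-zero $\zeta\in W^{1,2}$,
$$\int_\O\na\eta_t\cdot\na\zeta=\int_\O\big(b\u\cdot\na\zeta+\tfrac12(b+b^3)\zeta\Dv\u\big).$$
Hence $\eta_t$ is bounded in $L^2W^{1,2}$, and $\dot\eta$ is bounded in $L^2L^6$. Since $\r\t$ is bounded in $L^2L^{6/5}$, identity \eqref{hren} with $h=1$ and $\varphi=\eta$ gives $\iint K(\t)(b_\O-b)\le C$. Therefore $\iint K(\t)\le C$.
\end{proof}

\section{The Approximation Scheme and Approximation Solutions}

Fix a countable, sequentially dense set $\mathcal X\subset\mathcal D(\O)$ which contains, for each compact subset of $\O$, a nonnegative function equal to one there. Let $\w_1[\r],\w_2[\r],\dots$ enumerate the vector fields
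\begin{equation}\label{basis}
\chi{\bf e}_1,\quad\chi{\bf e}_2,\quad\chi{\bf e}_3,\quad\chi\A b_k(\r)\qquad(\chi\in\mathcal X,\ k\ge1).
\end{equation}
Let $\h_1,\h_2,\dots$ be $L^2$-orthonormal, with dense span in $V$. Choose positive Lipschitz functions $\r_{0,n}\to\r_0$ in $L^\gamma$. Put $z_0=m_0/\sqrt{\r_0}$, with $z_0=0$ where $\r_0=0$, and $m_{0,n}=\sqrt{\r_{0,n}}\,z_0$. Then $m_{0,n}\to m_0$ in $L^1$, and
$$E_{0,n}:=\int_\O\Big(\tfrac12|z_0|^2+\tfrac12|\H_0|^2+\r_{0,n}P_e(\r_{0,n})+\r_{0,n}Q(\t_0)\Big)\to E_0 .$$

The $n$-th approximate problem is to find a regular flow with
$$\u=\sum_{i\le n}c_i(t)\w_i[\r(t)],\qquad\H=\sum_{i\le n}g_i(t)\h_i,\qquad D_*=\min(D,n),$$
and $\r(0)=\r_{0,n}$, $\t(0)=\t_0$, such that for $i\le n$ and $0\le t\le T$,
\begin{align}
\int_\O(\r\u\cdot\w_i)(t)+\frac{c_i(t)}n&=\int_\O m_{0,n}\cdot\w_i(0)+\int_0^t\mathcal M(\w_i),\label{G1}\\
g_i(t)&=\int_\O\H_0\cdot\h_i+\int_0^t\!\!\int_\O(\u\times\H-\nu\na\times\H)\cdot\na\times\h_i .\label{G2}
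\end{align}
Here $\w_i=\w_i[\r]$, $\F=(\na\times\H)\times\H$, and
$$\mathcal M(\w)=\int_\O\big(\r\u\cdot\dot\w+p(\r,\t)\Dv\w-S(\t,\na\u):\na\w+\F\cdot\w\big).$$
The term $c_i/n$ is included because the fields $\w_i$ may be linearly dependent. By \eqref{beq}, their time derivatives are given by
\begin{equation}\label{vt}
\partial_t\A b=\tfrac12\A\big((b+b^3)\Dv\u\big)-\A\Dv(b\u),\qquad b=b_k(\r).
\end{equation}

\begin{Proposition}\label{exist}
The approximate problem has a solution. With $C_*=-|\O|\inf_z zP_e(z)$, it satisfies
\begin{equation}\label{en}
E(t)+\frac{|c(t)|^2}{2n}\le E_{0,n},\qquad\iint D\le E_{0,n}+C_*+\iint\t p_\t(\r)\Dv\u .
\end{equation}
\end{Proposition}

\begin{proof}
Fix $R$ with $R^2>2n(E_{0,n}+C_*)$, and let $\pi$ be the radial projection of $\R^{2n}$ onto the closed ball of radius $R$. Constants in this proof may depend on $n$ and $R$. Let $\mathcal C$ be the closed convex set of all
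$$\big((\tilde c,\tilde g),\tilde s,\tilde e\big)\in C([0,T];\R^{2n})\times C(\overline{\O_T})\times L^2(\O_T)$$
such that
$$|(\tilde c,\tilde g)|\le R,\qquad\Lip\tilde s(t)\le\ell(t),\qquad0\le\tilde e\le\Lambda(t).$$
The functions $\ell\ge3$ and $\Lambda$ are chosen below. Given an element of $\mathcal C$, put
$$\u=\sum\tilde c_i\w_i[\exp\tilde s],\qquad\H=\sum\tilde g_i\h_i,\qquad\tilde\t=Q^{-1}(\tilde e).$$
We define its image $((c,g),s,e)$ in three steps.

\emph{Step 1: the density.} The function $s\mapsto b_k(\exp s)$ is $1$-Lipschitz, and $\Dv(\chi\A b)=\chi b+\na\chi\cdot\A b$. So (T1) gives a constant $C_0$, independent of $\ell$ and $\Lambda$, with
$$|\u|+|\Dv\u|\le C_0,\qquad\Lip\u(t)\le C_0\log\ell(t),\qquad\Lip\Dv\u(t)\le C_0\ell(t).$$
Solve $\dot s=-\Dv\u$, $s(0)=\log\r_{0,n}$, by characteristics. Then $\r=\exp s$ solves the continuity equation, and $|s|\le\|s(0)\|_\infty+C_0T$. Comparing two characteristics shows that $\Lip s(t)\le y(t)$, where
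$$y'=C_0(y\log\ell+\ell),\qquad y(0)=\Lip s(0).$$
Define $\ell$ by $\ell'=2C_0\ell\log\ell$ and $\ell(0)=3+\Lip s(0)$. It is finite on $[0,T]$, and $y\le\ell$. The equation also bounds $s_t$, so $s$ stays in a compact subset of $C(\overline{\O_T})$.

\emph{Step 2: the temperature.} Let $e$ be the solution in (T2) with $e_0=Q(\t_0)$ and
$$a=\frac{\kappa(\tilde\t)}{c_\upsilon(\tilde\t)},\qquad\beta=\frac{\tilde\t}{Q(\tilde\t)}\,p_\t(\r)\Dv\u,\qquad f=\min(D,n).$$
Here $D$ is computed from $\tilde\t,\u,\H$, and $\t/Q(\t)$ is extended continuously to $\t=0$. We have $|\beta|+f\le C_1\r$, with $C_1$ independent of $\Lambda$. Define $\Lambda$ by $\Lambda'=C_1(1+\Lambda)$ and $\Lambda(0)=\|Q(\t_0)\|_\infty$. Then $0\le e\le\Lambda(t)$ by comparison. Moreover $e$ stays in a bounded subset of $\mathcal W$.

\emph{Step 3: the coefficients.} Let $\w_i=\w_i[\r]$ with the new density $\r$, and let $M_{ij}=\int_\O\r\,\w_i\cdot\w_j$. Let $Y$ and $Z$ be the vectors formed by the right sides of \eqref{G1} and \eqref{G2}, computed from $\r,\u,\tilde\t,\H$. Put
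$$(c,g)=\pi\big((M+{\bf I}/n)^{-1}Y,\ Z\big).$$
The matrix $M$ is nonnegative. By \eqref{vt} and (T1), $M$, $Y$ and $Z$ are uniformly bounded and uniformly Lipschitz in $t$. Hence so is $(c,g)$.

We have mapped $\mathcal C$ into a compact subset of itself. The map is continuous. Indeed, along a convergent sequence in $\mathcal C$, the functions $\u$ and $\Dv\u$ converge uniformly, $\na\u$ converges in $L^\infty L^q$ for all $q<\infty$, and $\tilde\t$ converges boundedly in measure. Every limit point of $(s,e)$ therefore solves the limiting linear problems, whose solutions are unique. Then $M$, $Y$ and $Z$ converge uniformly, by \eqref{vt}. Schauder's theorem gives a fixed point, which is a regular flow with $\t=\tilde\t$.

\emph{Step 4: the projection is inactive.} Put $c^0=(M(0)+{\bf I}/n)^{-1}Y(0)$ and $\u^0=\sum c_i^0\w_i(0)$. Then
$$\int_\O\r_{0,n}|\u^0|^2+\frac{|c^0|^2}n=\int_\O z_0\cdot\sqrt{\r_{0,n}}\,\u^0,$$
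so the left side is at most $\|z_0\|_2^2$. Also $|Z(0)|\le\|\H_0\|_2$. Hence $\pi$ acts as the identity near $t=0$, and $E(0)+|c(0)|^2/2n\le E_{0,n}$.

As long as $\pi$ acts as the identity, \eqref{G1} and \eqref{G2} hold. The continuity equation gives $\frac d{dt}\int\r\u\cdot\w_i=\int\r(\dot\u\cdot\w_i+\u\cdot\dot\w_i)$, so \eqref{G1} becomes
$$\int_\O\r\dot\u\cdot\w_i+\frac{c_i'}n=\int_\O\big(p\Dv\w_i-S(\t,\na\u):\na\w_i+\F\cdot\w_i\big).$$
Multiply this by $c_i$, multiply the derivative of \eqref{G2} by $g_i$, and sum. Use $\F\cdot\u=-(\u\times\H)\cdot\na\times\H$ and $\frac d{dt}\int\r P_e(\r)=-\int p_e(\r)\Dv\u$. The result is
$$\frac d{dt}\Big(E-\int_\O\r Q(\t)+\frac{|c|^2}{2n}\Big)+\int_\O D=\int_\O\t p_\t(\r)\Dv\u .$$
By \eqref{flow}, $\frac d{dt}\int\r Q(\t)\le\int(D-\t p_\t(\r)\Dv\u)$. Thus $E+|c|^2/2n$ does not increase, and $|c|^2+|g|^2\le2n(E_{0,n}+C_*)<R^2$. By continuity, $\pi$ acts as the identity on all of $[0,T]$. The same two relations give \eqref{en}.
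\end{proof}

\section{The Limit of the Galerkin Approximations}

Let $(\r_n,\u_n,\t_n,\H_n)$ be the solutions just constructed. Write $p_n,S_n,\F_n,\mathcal M_n$ for the associated quantities. A dot on a function with index $n$ refers to $\u_n$. We pass to subsequences without comment.

\subsection{Energy estimates and weak limits}

By \eqref{en}, the bounds \eqref{bounds} hold uniformly in $n$, and
\begin{equation}\label{small}
\sup_t|c(t)|/n\le Cn^{-1/2}.
\end{equation}
We may assume that $\u_n\rightharpoonup\u$ in $L^2W_0^{1,2}$ and $\H_n\rightharpoonup\H$ in $L^2V$. Apply the Arzel\`a--Ascoli theorem, using the continuity equation, \eqref{beq}, \eqref{G2}, and \eqref{G1} for the fields $\chi{\bf e}_l$ together with \eqref{small}. For every $k$ and every $q<\infty$,
\begin{equation}\label{cw}
\begin{aligned}
\r_n&\to\r\ \text{ in }C_wL^\gamma,&\qquad b_k(\r_n)&\to\bar b_k\ \text{ in }C_wL^q,\\
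\r_n\u_n&\to\r\u\ \text{ in }C_wL^{\frac{2\gamma}{\gamma+1}},&\H_n&\to\H\ \text{ in }C_wL^2 .
\end{aligned}
\end{equation}
The limit of $\r_n\u_n$ is identified by (T3). The initial values are $\r_0$, $b_k(\r_0)$, $m_0$ and $\H_0$.

Since $\gamma>\frac32$, we have $\frac{2\gamma}{\gamma+1}>\frac65$. So (T3) gives $\r_n\u_n\otimes\u_n\rightharpoonup\r\u\otimes\u$ in $L^2L^r$ for some $r>1$. By \eqref{cw} and the $L^2W^{1,2}$ bound, $\H_n\to\H$ strongly in $L^2(\O_T)$. Consequently $\F_n\rightharpoonup\F=(\na\times\H)\times\H$ in $L^1(\O_T)$, and $\u_n\times\H_n\rightharpoonup\u\times\H$ in $L^{4/3}L^2$. The continuity and induction equations of Definition \ref{def} follow.

Let $\av\cdot$ be the mean for a Young measure of $(\r_n,\t_n,\na\u_n,\na\times\H_n)$, with variables $(\vr,\vt,G,J)$, and put $d=\tr G$. Thus $\av\vr=\r$, $\av G=\na\u$, $\av J=\na\times\H$ and $\av{b_k(\vr)}=\bar b_k$. Define $\t$, $\Psi$ and $\K$ by
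$$(1+\t)^{\alpha/2}=\av{(1+\vt)^{\alpha/2}},\qquad\Psi=\av{S(\vt,G)},\qquad\K=\av{K(\vt)} .$$
Put $\Phi=S(\t,\na\u):\na\u$ on $\{\r>0\}$, and $\Phi=\av{S(\vt,G):G}$ on $\{\r=0\}$.

By \eqref{bounds} and (T5), $\Psi\in L^2(\O_T)$, $\K,\Phi\in L^1(\O_T)$, and $(1+\t)^{\alpha/2}\in L^2W^{1,2}$. The functions $\t$, $\ln(1+\t)$ and $\t^{\alpha/2}$ are Lipschitz functions of $(1+\t)^{\alpha/2}$, so they also lie in $L^2W^{1,2}$. Jensen's inequality gives $\t^{\alpha+1}\le C(1+\K)$.

\subsection{Refined pressure estimates}

Put $\gamma_0=\min(\gamma,2)$, $\frac1q=\frac23-\frac1{\gamma_0}$ and $\frac1s=\frac1q+\frac16$. Then $6\le q<\infty$, and $\r_n\u_n$ is bounded in $L^2L^{s'}$. Let $\vv_n=\A b_k(\r_n)$. By (T1), \eqref{vt}, H\"older's and Sobolev's inequalities, and $b_k^q\le b_k^2\le\r_n/k$,
$$\|\vv_n\|_{L^\infty(\O_T)}+\|\na\vv_n\|_{L^\infty L^q}+\|\dot\vv_n\|_{L^2L^s}\le C\|b_k(\r_n)\|_{L^\infty L^q}\le Ck^{-1/q}.$$
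Let $0\le\chi\in\mathcal X$. For large $n$ the field $\chi\vv_n$ belongs to the basis, so we may use it in \eqref{G1} at $t=T$. One of the terms is $\iint\chi p_nb_k(\r_n)$. Every other term is controlled by the last estimate, \eqref{bounds} and \eqref{small}. Hence
$$\limsup_{n\to\infty}\iint\chi\,p_n\,b_k(\r_n)\le C_\chi k^{-1/q}.$$
Now $b_k(\r_n)\ge1/\sqrt2$ on $\{\r_n\ge k\}$, and $\t_np_\t(\r_n)$ is bounded in $L^2(\O_T)$. So $p_n\ge0$ is equi-integrable on $\O'\times(0,T)$ for every $\O'\Subset\O$. Its weak limit is $\bar p=\av{p(\vr,\vt)}\in L^1(\O_T)$.

For $\psi\in\mathcal D(0,T)$ and $i\le n$, \eqref{G1} and \eqref{small} give
\begin{equation}\label{Mn}
\int_0^T\mathcal M_n(\psi\w_i[\r_n])\,dt=-\frac1n\int_0^T\psi'c_i\,dt\to0 .
\end{equation}
Taking the fields $\chi{\bf e}_l$ and using density, we conclude that
\begin{equation}\label{limmom}
\iint\big(\r\u\cdot\dot\w+\bar p\Dv\w-\Psi:\na\w+\F\cdot\w\big)=0\qquad\text{for all }\w\in\mathcal D(\O_T).
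\end{equation}

\subsection{Strong convergence of the temperature outside the vacuum}

Let $j(\vt)=\vt/(1+\vt)$. The functions $Q$, $j$ and $Qj$ are Lipschitz, so their values at $\t_n$ are bounded in $L^2W^{1,2}$. The sequence $\r_nQ(\t_n)$ is bounded in $L^2L^r$ with $r=\frac{6\gamma}{\gamma+6}>\frac65$. By \eqref{flow} and \eqref{bounds}, its time derivative is bounded in $L^1W^{-4,2}$. Apply (T3) once with $f_n=\r_nQ(\t_n)$ and twice with $f_n=\r_n$:
$$\r\av{Qj}=\av{\vr Qj}=\av{\vr Q}\av j=\r\av Q\av j .$$
Since $Q$ and $j$ are strictly increasing, their covariance vanishes only for a Dirac mass. Thus, almost surely for the Young measure,
\begin{equation}\label{dirac}
\vt=\t\quad\text{on }\{\r>0\},\qquad\vr=0\quad\text{on }\{\r=0\}.
\end{equation}
The second statement holds because $\vr\ge0$ and $\av\vr=\r$. In particular, the last condition of Definition \ref{def} is satisfied.

\subsection{Strong convergence of the density}

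Write $b=b_k(\vr)$, $\bar b=\bar b_k$ and $b_n=b_k(\r_n)$. By \eqref{beq} and (T3), after extension by zero,
\begin{equation}\label{bbar}
\bar b_t+\Dv(\bar b\u)=\tfrac12\av{(b+b^3)d}\quad\text{in }\mathcal D'(\R^3\times(0,T)).
\end{equation}

\begin{Lemma}[Effective viscous flux]\label{flux}
For every $k$, almost everywhere in $\O_T$,
$$\big\langle(b-\bar b)\big(p(\vr,\vt)-(\lambda(\vt)+2\mu(\vt))d\big)\big\rangle=0 .$$
\end{Lemma}

\begin{proof}
Let $\varphi=\psi\chi$ with $\psi\in\mathcal D(0,T)$ and $\chi\in\mathcal X$. Put $\vv_n=\A b_n$ and $\vv=\A\bar b$. By \eqref{cw}, $\vv_n\to\vv$ in $C_wW^{1,q}$ for all $q<\infty$, and hence uniformly. By \eqref{vt}, $\partial_t\vv_n\rightharpoonup\partial_t\vv$ in $L^2L^6$. By (T3), $\dot\vv_n\rightharpoonup\dot\vv$ in $L^2(\O_T)$.

\emph{The inertial term.} Since $\Dv\vv_n=b_n$ and $\na\vv_n$ is symmetric, we have, with summation over repeated indices,
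\begin{align*}
\Dv\dot\vv_n&=-\tfrac12(b_n-b_n^3)\Dv\u_n+\partial_iu_n^j\,\partial_jv_n^i,\\
\partial_l\dot v_n^i-\partial_i\dot v_n^l&=\partial_lu_n^j\,\partial_jv_n^i-\partial_iu_n^j\,\partial_jv_n^l .
\end{align*}
So $\chi\dot\vv_n$ is bounded in $L^2W^{1,q}$ for every $q<2$, by (T1). With $q$ close to $2$, (T3) gives
\begin{equation}\label{inert}
\iint\varphi\,\r_n\u_n\cdot\dot\vv_n\to\iint\varphi\,\r\u\cdot\dot\vv .
\end{equation}

\emph{Comparison of the two equations.} Identity \eqref{limmom} holds for $\w=\varphi\vv$. Indeed, the mollifications of this field converge uniformly and in $L^2W^{1,q}$ for all $q<\infty$, their time derivatives converge in $L^2L^6$, and their divergences converge boundedly a.e. Compare this identity with \eqref{Mn} for $\w_i=\chi\vv_n$. The terms containing $\vv_n$ without derivatives converge, because $\vv_n\to\vv$ uniformly. By \eqref{inert}, what remains is
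$$\iint\varphi\,(p_nb_n-S_n:\na\vv_n)\to\iint\varphi\,(\bar p\,\bar b-\Psi:\na\vv).$$
The right side is also the limit of $\iint\varphi(p_n\bar b-S_n:\na\vv)$. With $\xi_n=\vv_n-\vv$, we get
\begin{equation}\label{xi}
\iint\varphi\,\big(p_n(b_n-\bar b)-S_n:\na\xi_n\big)\to0 .
\end{equation}

\emph{The viscous term.} The matrix $\na\xi_n$ is symmetric, so
$$S_n:\na\xi_n=2\mu(\t_n)\,\partial_ju_n^i\,\partial_i\xi_n^j+\lambda(\t_n)\Dv\u_n\Dv\xi_n .$$
Put $m_n=\varphi\mu(\t_n)$, which is bounded in $L^\infty(\O_T)\cap L^2W^{1,2}$. Two integrations by parts, justified by approximating $\u_n$ by smooth fields, give
$$\iint m_n\big(\partial_ju_n^i\,\partial_i\xi_n^j-\Dv\u_n\Dv\xi_n\big)=\iint\big(\partial_jm_n\Dv\u_n-\partial_im_n\,\partial_ju_n^i\big)\xi_n^j .$$
The right side is $O(\|\xi_n\|_\infty)$ and tends to zero. So in \eqref{xi} we may replace $S_n:\na\xi_n$ by $(\lambda+2\mu)(\t_n)(b_n-\bar b)\Dv\u_n$. The lemma follows from (T5), since $\psi$ and $\chi$ are arbitrary.
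\end{proof}

\begin{Lemma}\label{strong}
$\r_n\to\r$ in $L^1(\O_T)$, and $\r\in C([0,T];L^1)$.
\end{Lemma}

\begin{proof}
Put $X=\av{(b-\bar b)d}$. At a point of $\{\r>0\}$, choose $z\ge0$ with $b_k(z)=\bar b$. By Lemma \ref{flux} and \eqref{dirac},
$$(\lambda+2\mu)(\t)X=\big\langle(b-\bar b)\big(p(\vr,\t)-p(z,\t)\big)\big\rangle\ge\frac{a_1}\gamma\big\langle(b-\bar b)(\vr^\gamma-z^\gamma)\big\rangle .$$
Since $\vr=kb^2/(1-b^2)$ and $z=k\bar b^2/(1-\bar b^2)$,
$$|\vr^\gamma-z^\gamma|\ge k^\gamma|b^{2\gamma}-\bar b^{2\gamma}|\ge k^\gamma b^{2\gamma-1}|b-\bar b| .$$
On $\{\r=0\}$ we have $b=\bar b=0$. Thus, almost everywhere,
\begin{equation}\label{X}
X\ge ck^\gamma\big\langle b^{2\gamma-1}(b-\bar b)^2\big\rangle\ge0 .
\end{equation}
On the other hand, $\av{(b-\bar b)^2}\le\av{b^2}\le\r/k$ and $\iint\av{d^2}\le C$. So $\iint X\le Ck^{-1/2}$. We claim that
\begin{equation}\label{eps}
\varepsilon_k:=k^2\iint\big\langle b^6(b-\bar b)^2\big\rangle\to0\qquad(k\to\infty).
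\end{equation}
If $\gamma<2$, then $b^6\le b^{2\gamma-1}$, and \eqref{X} gives $\varepsilon_k\le Ck^{3/2-\gamma}$. If $\gamma\ge2$, then $\iint\av{\vr^2}<\infty$ and $k^2b^6\le\vr^2b^2$, so dominated convergence applies.

Now integrate the second equation of \eqref{beq} and let $n\to\infty$. Also apply (T4) to \eqref{bbar}. For a.e.\ $t$ this gives
\begin{align*}
\int_\O\av{b^2}(t)&=\int_\O b_k(\r_0)^2+\int_0^t\!\!\int_\O\av{b^4d},\\
\int_\O\bar b^2(t)&=\int_\O b_k(\r_0)^2+\int_0^t\!\!\int_\O\big(\bar b\,\av{(b+b^3)d}-\bar b^2\av d\big).
\end{align*}
Subtracting, we obtain the variance identity
\begin{equation}\label{var}
\int_\O\big(\av{b^2}-\bar b^2\big)(t)=\int_0^t\!\!\int_\O\big(\av{b^3(b-\bar b)d}-\bar bX\big).
\end{equation}
Since $\bar bX\ge0$, the Cauchy--Schwarz inequality bounds the right side by $C\varepsilon_k^{1/2}/k$.

Multiply \eqref{var} by $k$ and let $k\to\infty$. As $\sqrt k\,b_k(\vr)$ increases to $\sqrt\vr$, Fatou's lemma and \eqref{eps} give $\av\vr=\av{\sqrt\vr}^2$ a.e. So the law of $\vr$ is a Dirac mass. Hence $\r_n\to\r$ in measure, and therefore in $L^1(\O_T)$.

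Finally, $\bar b_k=b_k(\r)$ belongs to $C([0,T];L^2)$ by (T4), and
$$0\le\r-kb_k(\r)^2=\r\,b_k(\r)^2\le k^{1-\gamma_0}\r^{\gamma_0}.$$
Thus $\r$ is a uniform limit of functions in $C([0,T];L^1)$.
\end{proof}

By Lemma \ref{strong}, \eqref{dirac} and $p_\t(0)=0$, we have $\bar p=p(\r,\t)$. So \eqref{limmom} is the momentum equation. Identity \eqref{ren} holds for each regular flow, and passes to the limit when $B'$ has compact support. The general case follows by cutting off $B'$ and using dominated convergence, since $\r^{\gamma/2}\in L^2(\O_T)$.

\subsection{Thermal energy equation}

Let $h_1\in C^1[0,\infty)$ be nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $h(\vt)=h_1(\vt/L)$. Use \eqref{hren} with $\varphi$ as in \eqref{thin}. Discard the nonpositive term containing $h'$, and note that $D_*\ge\min(D,L)$ when $n\ge L$.

By Lemma \ref{strong} and \eqref{dirac}, $\r_nQ_h(\t_n)\to\r Q_h(\t)$ in measure. This sequence is bounded in $L^\infty L^\gamma$, so it converges strongly in $L^2L^{6/5}$, while $\u_n\rightharpoonup\u$ in $L^2L^6$. The other terms are equi-integrable and converge by (T5). We obtain
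\begin{align*}
&\iint\big(\r Q_h(\t)\dot\varphi+\av{K_h(\vt)}\Delta\varphi\big)+\int_\O\r_0Q_h(\t_0)\varphi(0)\\
&\quad\le\iint\Big(h(\t)\t p_\t(\r)\Dv\u-\big\langle h(\vt)\min\big(S(\vt,G):G+\nu|J|^2,L\big)\big\rangle\Big)\varphi .
\end{align*}
Because $\t,\u\in L^2L^6$ and $\r\in L^\infty L^\gamma$, we have $\r Q(\t)\u\in L^1(\O_T)$ and $\t p_\t(\r)\in L^2(\O_T)$. So we may let $L\to\infty$ by dominated and monotone convergence. By \eqref{dirac} and Jensen's inequality,
$$\big\langle S(\vt,G):G+\nu|J|^2\big\rangle\ge\Phi+\nu|\na\times\H|^2 .$$
This proves \eqref{thin}.

It remains to pass to the limit in the first inequality of \eqref{en}, multiplied by $0\le\psi\in\mathcal D(0,T)$ and integrated in time. The kinetic and magnetic energies converge, by Section 5.1. The functions $\r_nP_e(\r_n)$ and $\r_nQ(\t_n)$ are bounded below and converge in measure, so Fatou's lemma applies to them. Hence $E(t)\le E_0$ for a.e.\ $t$. In particular $\r Q(\t)\in L^\infty L^1$. This proves Theorem \ref{main}. \qed

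\section{The Magnetic Boundary Condition}

The following proposition shows that the first amendment cannot be avoided, whatever the other equations are.

\begin{Proposition}\label{false}
Let $\O$ be the unit ball.
\begin{enumerate}
\item If $\H\in L^2V\cap C_wL^2$, then $\H(0)\in\overline V$. In particular, $\H(0)$ cannot be a nonzero constant field.
\item There is $\H_0\in\overline V$ such that no pair $\u\in L^2W_0^{1,2}$, $\H\in L^2V\cap C_wL^2$ with $\H(0)=\H_0$ satisfies \eqref{ind} in $\mathcal D'(\O_T)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The space $\overline V$ is the orthogonal complement of the gradients in $L^2(\O)$. It is weakly closed and contains no nonzero constant. This gives (1).

For (2), put $\delta=1-|x|^2$, $\zeta_l=\operatorname{Re}(x_1+ix_2)^l$ and
$$\w_l=\tfrac12\delta\na\zeta_l=x\zeta_l+\tfrac12\na(\delta\zeta_l)\in W_0^{1,2}(\O).$$
Since $\zeta_l$ is harmonic, $\na\times\na\times\w_l$ is a gradient. Also $\na\times\w_l=\na\zeta_l\times x$. If \eqref{ind} holds in $\mathcal D'(\O_T)$, then by density we may test it with $\w_l$, and the resistive term vanishes:
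$$\int_\O\H_0\cdot\w_l=\int_\O\H(t)\cdot\w_l-\int_0^t\!\!\int_\O(\u\times\H)\cdot(\na\zeta_l\times x).$$
Fix $t$ with $\H(t)\in V$. Hardy's inequality $\|f/\delta\|_2\le C\|\na f\|_2$ on $W_0^{1,2}$ gives
\begin{equation}\label{hardy}
\Big|\int_\O\H_0\cdot\w_l\Big|\le C\sup_\O\delta^2|\na\zeta_l|\le\frac Cl,
\end{equation}
with $C$ independent of $l$.

The orthogonal projection of $\w_l$ onto $\overline V$ is
$$x\zeta_l-\na\Big(\frac{(l+3)|x|^2-(l+1)}{4l+6}\,\zeta_l\Big),$$
because this field is solenoidal, is tangent to $\partial\O$, and differs from $\w_l$ by a gradient. Its squared norm equals its scalar product with $x\zeta_l$, which is
$$\frac{l(l+1)}{(2l+3)^2(2l+5)}\int_{\partial\O}\zeta_l^2\ \ge\ c\,l^{-3/2}.$$
So the functionals $\H_0\mapsto l\int_\O\H_0\cdot\w_l$ on $\overline V$ have norms at least $c\,l^{1/4}$. By the uniform boundedness principle, some $\H_0\in\overline V$ violates \eqref{hardy}.
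\end{proof}

\end{document}
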